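\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\sys}{\mathrm{sys}}

\begin{document}
\title[Teichm\"uller and Weil-Petersson flows]
{A short proof of the conjugacy between\\ Teichm\"uller and Weil-Petersson flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a surface of genus $g$ with $m$ punctures, where $3g-3+m\geq 2$.
Hamenst\"adt showed that, on a set of full measure for all invariant
probability measures, the Teichm\"uller flow for $S$ is a measurable time
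change of a part of the Weil-Petersson flow. The induced map on invariant
probability measures is a continuous injection which is not onto but attains
the Liouville measure. We give a short proof of this theorem, including its
entropy bounds. The curve graph and the analysis of twisting in the thin part
are replaced by an angle estimate and an elementary recursion for lengths.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S$ be an oriented surface of genus $g\geq 0$ with $m\geq 0$ punctures,
and assume that $3g-3+m\geq 2$. The Teichm\"uller space $\T(S)$ carries two
classical metrics which are preserved by the mapping class group $\Mod(S)$.
Each of them gives rise to a geodesic flow over moduli space.

The \emph{Teichm\"uller metric} is a complete Finsler metric. Its unit
cotangent vectors are the quadratic differentials of area one, and they form a
bundle $\tilde\Q(S)$ over $\T(S)$. We write $\Phi^t_\T$ for the geodesic flow
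on this bundle and on its quotient $\Q(S)$ by $\Mod(S)$.

The \emph{Weil-Petersson metric} is Riemannian, negatively curved and
incomplete. Its geodesic flow $\Phi^t_{WP}$ is only partially defined on the
unit cotangent bundle $\tilde\Q_{WP}(S)$ and on the quotient $\Q_{WP}(S)$. An
invariant measure for this flow is understood to be carried by complete
orbits. The normalized Liouville measure is an example (see \cite{BMM10}).

Let $\M_\T$ and $\M_{WP}$ be the spaces of invariant Borel probability measures
for the two flows, with the weak$^*$-topology, and let $h$ denote entropy.

\begin{definition}
Let $\E\subset\Q(S)$ be an invariant Borel set. An injective Borel map
$\Lambda:\E\to\Q_{WP}(S)$ is a \emph{measurable conjugacy} if
\[\Lambda(\Phi^t_\T q)=\Phi_{WP}^{\psi(q,t)}\Lambda(q)\qquad(q\in\E,\ t\in\R)\]
for a Borel function $\psi$ such that each $\psi(q,\cdot)$ is an increasing
homeomorphism of $\R$ fixing $0$.
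\end{definition}

We give a new proof of the main result of \cite{H15}.

\begin{theo}[Hamenst\"adt]\label{main}
There are an invariant Borel set $\E\subset\Q(S)$ and a measurable conjugacy
$\Lambda:\E\to\Q_{WP}(S)$ for which the following holds.
\begin{enumerate}
\item Every $\mu\in\M_\T$ gives full mass to $\E$.
\item Every compact invariant subset of $\Q(S)$ lies in $\E$, and $\Lambda$ is
continuous on it.
\item The map $\Theta:\M_\T\to\M_{WP}$ induced by $\Lambda$ is continuous and
injective.
\item The image of $\Theta$ contains the Liouville measure, but it is not all
of $\M_{WP}$.
\item $h(\mu)/\sqrt{2\pi(2g-2+m)}\leq h(\Theta(\mu))<\infty$ for every
$\mu\in\M_\T$.
\end{enumerate}
\end{theo}

Geodesics which stay in the thick part of $\T(S)$ were compared earlier by
Brock, Masur and Minsky \cite{BMM11}. For Theorem \ref{main} we know of no proof
other than the original one. Its main step shows that a Weil-Petersson segment
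with endpoints on a typical Teichm\"uller geodesic spends a definite proportion
of its time in the thick part. This uses hyperbolicity of the curve graph and
subsurface projections \cite{MM99,MM00}, the pants graph model \cite{B03}, and
Wolpert's description of limits of geodesic segments \cite{W03}. A Gauss-Bonnet
argument on ruled surfaces and the ending laminations of \cite{BMM10} then
complete the construction. None of these tools is used below, and we never
estimate the time spent in the thick part.

Our strategy is as follows. A ratio of extremal lengths extends the time
parameter of a Teichm\"uller geodesic $\gamma$ to a function $w$ on $\T(S)$.
The level sets of $w$ cut $\T(S)$ into slabs. For most of these slabs,
convexity of length functions shows that the cost of crossing grows linearly
with the distance from $\gamma$. A recursion then forces all Weil-Petersson
segments with endpoints on $\gamma$ to pass within bounded distance of certain
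fixed points of $\gamma$. Such segments converge to a biinfinite geodesic,
because the completion of $\T(S)$ is ${\rm CAT}(0)$ and its geodesics do not
refract at the boundary. The estimates are uniform on compact sets of large
measure, and this gives the continuity statements.

Several ideas come from earlier work. From \cite{H15} we take the use of
lamination lengths to define the time change, the idea of bounding an angle by
a properness argument (Lemma 6.5 there), and the plan for part (4), which
combines Dehn twists, Masur's criterion and an integrability test. No result of
\cite{H15} is used. Passing length bounds to limits by convexity is a technique
of \cite{BMM10}, and Lemma \ref{disjoint} is a variant of their results on
recurrent rays. The use of non-refraction follows the construction of
pseudo-Anosov axes in \cite{DW03,W03}. The recursion is in the spirit of the
proofs that superlinear divergence implies the Morse property
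\cite{DMS10,ACGH17}. Related frequency conditions appear in \cite{GQR22}, and
the slabs resemble the curtains of \cite{PSZ24}.

The paper is organized as follows. Section \ref{sec:length} lists the classical
results we need and proves the estimate for crossing a slab. Section
\ref{sec:shadow} constructs the Weil-Petersson geodesic associated to $\gamma$,
and Section \ref{sec:conj} deduces parts (1) and (2) of Theorem \ref{main}.
Section \ref{sec:measures} treats continuity, entropy and non-surjectivity of
$\Theta$. The Liouville measure is the subject of Section \ref{sec:liouville}.

\medskip
{\bf Notation:} We write $\T=\T(S)$, $\Phi^t=\Phi^t_\T$ and
$\kappa=\sqrt{2\pi(2g-2+m)}$. The Weil-Petersson distance is $d$ and the
Teichm\"uller distance is $d_\T$. Unless stated otherwise, metric notions refer
to $d$ and geodesics have unit speed. A \emph{line} is a geodesic defined on
$\R$. We identify $\tilde\Q_{WP}(S)$ with the unit tangent bundle, and $P$
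denotes the projection of either bundle to $\T$. For $q\in\tilde\Q(S)$ put
$\gamma_q(t)=P\Phi^tq$. Sets and maps which are invariant or equivariant under
$\Mod(S)$ keep their names in the quotients.

\section{Length functions and angles}\label{sec:length}

The aim of this section is to show that a typical quadratic differential
determines two regions of $\T$ which diverge linearly from each other. We first
state the background results.

\begin{theorem}\label{wp}
\begin{enumerate}
\item The Weil-Petersson metric has negative sectional curvature \cite{W86}.
Any two points $x,y\in\T$ are joined by a unique geodesic $[x,y]\subset\T$
\cite{W87}, and the completion $\overline\T$ is a ${\rm CAT}(0)$-space
\cite{W03}.
\item Lengths of simple closed curves extend continuously to functions
$\overline\T\to[0,\infty]$, and $\overline\T-\T$ consists of the points at
which some curve has length zero. The set of curves of length zero is constant
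along the interior of any geodesic in $\overline\T$ (\emph{non-refraction},
\cite{DW03,W03}).
\item $d\leq\kappa\, d_\T$ \cite{Li74}.
\end{enumerate}
\end{theorem}

Let $\ML$ be the space of nonzero measured laminations on $S$. The intersection
number $i(\lambda,\eta)$ and the hyperbolic length $\ell_\lambda(x)$ are
continuous in both variables. Two laminations \emph{bind} if no element of
$\ML$ has zero intersection number with both of them.

\begin{theorem}\label{length}
\begin{enumerate}
\item For $\lambda\in\ML$ the function $\ell_\lambda$ is smooth \cite{K85} and
strictly convex along geodesics in $\T$ \cite{W87,W08}.
\item If $\lambda,\eta$ bind then $\ell_\lambda+\ell_\eta$ is a proper function
on $\T$ \cite{K92}.
\end{enumerate}
\end{theorem}

Suppose that $\ell_\lambda$ is bounded on the positive half of a line in $\T$.
By strict convexity, it then has negative derivative along the whole line and
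tends to infinity along the negative half. We say that $\lambda$
\emph{decreases} along the line, and that it \emph{increases} along the
reversed line. These properties pass to limits of laminations and lines.
Convexity also shows that the derivative $d\ell_\lambda(v)$ is continuous in
the pair $(\lambda,v)$.

A differential $q\in\tilde\Q(S)$ has a vertical lamination $q^v$ and a
horizontal lamination $q^h$. The map $q\mapsto(q^v,q^h)$ is a homeomorphism onto
the set of binding pairs with intersection number one \cite{GM91}, and
$\Phi^tq$ corresponds to $(e^tq^v,e^{-t}q^h)$. Every lamination is a multiple
of some $q^v$. Let $E_\lambda(x)$ be the square root of the extremal length of
$\lambda$ at $x$. It is continuous in both variables, and
\begin{gather}
E_{q^v}(\gamma_q(t))=e^{-t},\qquad E_{q^h}(\gamma_q(t))=e^t,\qquad
E_\lambda(x)\leq e^{d_\T(x,y)}E_\lambda(y),\label{ext1}\\
i(\lambda,\eta)\leq E_\lambda(x)E_\eta(x),\qquad
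\ell_\lambda(x)\leq\kappa E_\lambda(x).\label{ext2}
\end{gather}
See \cite{K80,GM91,Mi93}. The last inequality holds because the hyperbolic
metric has area $\kappa^2$.

We call $\lambda\in\ML$ \emph{uniquely ergodic} if its support fills $S$ and
carries only one transverse measure up to scale. In this case
$i(\lambda,\eta)=0$ only if $\eta$ is a multiple of $\lambda$. Hence $\lambda$
binds with every lamination which is not one of its multiples.

\begin{theorem}[Masur's criterion \cite{M92}, see also \cite{Mc13}]\label{masur}
If the orbit of $q$ meets a fixed compact subset of $\Q(S)$ at arbitrarily
large positive (respectively negative) times, then $q^v$ (respectively $q^h$)
is uniquely ergodic.
\end{theorem}

The following lemma is our basic geometric estimate.

\begin{lemma}\label{angle}
Let $o_n\to o$ in $\T$, and let $\lambda_n\to\lambda$ and $\eta_n\to\eta$ in
$\ML$, where $\lambda,\eta$ bind. Let $x_n,y_n$ be sequences which leave every
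compact subset of $\T$ and for which $\ell_{\lambda_n}(x_n)$ and
$\ell_{\eta_n}(y_n)$ are bounded. Then there is $C>0$ such that for all large
$n$,
\[1+d(o_n,x_n)+d(o_n,y_n)\leq C\,d(x_n,y_n).\]
\end{lemma}

\begin{proof}
By convexity there is $B>0$ such that $\ell_{\lambda_n}\leq B$ on $[o_n,x_n]$
and $\ell_{\eta_n}\leq B$ on $[o_n,y_n]$. We claim that for large $n$ the angle
at $o_n$ between these segments is at least some $\theta\in(0,\pi/2]$.

Otherwise, along a subsequence, both initial directions converge to the same
vector at $o$. Let $\xi:[0,b)\to\T$ be the maximal geodesic with this initial
vector. Since $x_n,y_n$ leave every compact set, both sequences of segments
converge to $\xi$ on each compact subinterval of $[0,b)$. Thus
$\ell_\lambda+\ell_\eta\leq 2B$ along $\xi$, and $\xi$ stays in a compact
subset of $\T$. If $b<\infty$ this contradicts maximality. If $b=\infty$ it
contradicts the fact that geodesics minimize distance.

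By ${\rm CAT}(0)$ comparison,
$d(x_n,y_n)\geq\sin\theta\cdot\max\{d(o_n,x_n),d(o_n,y_n)\}$. The maximum is
bounded away from zero for large $n$, and the lemma follows.
\end{proof}

For $q\in\tilde\Q(S)$ define a function on $\T$ by
\[w_q=\tfrac12\log(E_{q^h}/E_{q^v}).\]
It depends continuously on $q$, it is $1$-Lipschitz for $d_\T$, and
\[w_q(\gamma_q(t))=t,\qquad w_{\Phi^tq}=w_q-t.\]
For an integer $k\geq2$ let $G_k$ be the set of all $q$ such that the systole
of $Pq$ is at least $1/k$ and
\begin{equation}\label{good}
1+d(Pq,x)+d(Pq,y)\leq k\,d(x,y)\quad\text{whenever }w_q(x)<-k,\ w_q(y)>k.
\end{equation}
The sets $G_k$ are closed and $\Mod(S)$-invariant, and they increase with $k$.
By Mumford's criterion they are compact in $\Q(S)$.

\begin{lemma}\label{interior}
If $q^v$ and $q^h$ are uniquely ergodic, then $q$ lies in the interior of some
$G_k$.
\end{lemma}

\begin{proof}
Otherwise there are $q_k\to q$ with $q_k\notin G_k$. Put $o_k=Pq_k$. For large
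$k$ the systole condition holds, so there are points $x_k,y_k$ which violate
\eqref{good} for $q_k$. Their Teichm\"uller distances from $o_k$ exceed $k$,
hence they leave every compact set.

Write $y_k=\gamma_{p_k}(r_k)$, where $Pp_k=o_k$ and $r_k=d_\T(o_k,y_k)$, and put
$\eta_k=p_k^v$. By \eqref{ext1} and \eqref{ext2} we have
$\ell_{\eta_k}(y_k)\leq\kappa$ and
\[i(\eta_k,q_k^v)\leq e^{-r_k}E_{q_k^v}(y_k)
\leq e^{-r_k}e^{-2k}E_{q_k^h}(y_k)\leq e^{-2k}.\]
Along a subsequence $p_k$ converges, and then $\eta_k$ converges to a multiple
of $q^v$ by unique ergodicity. In the same way we find laminations $\lambda_k$
with $\ell_{\lambda_k}(x_k)\leq\kappa$ which converge, along a further
subsequence, to a multiple of $q^h$. Since $q^v,q^h$ bind, Lemma \ref{angle}
contradicts the choice of $x_k,y_k$ for large $k$.
\end{proof}

\section{Weil-Petersson lines shadowing Teichm\"uller geodesics}\label{sec:shadow}

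In this section we associate a line in $\T$ to each Teichm\"uller geodesic
which visits $G_k$ often enough. Fix $k\geq2$ and put $\tau=2k+2$. For a closed
set $A\subset\Q(S)$ define
\begin{align*}
I(q,A)&=\{n\geq1\mid \Phi^{n\tau}q\in A\text{ and }\Phi^{-n\tau}q\in A\},\\
A^*&=\{q\in A\mid \#(I(q,A)\cap[1,N])\geq N/2\text{ for all integers }N\geq1\}.
\end{align*}
The set $A^*$ is again closed. We shall use the compact sets
\[Z_k=(G_k^*)^*\subset G_k^*\subset G_k.\]
By Theorem \ref{masur}, both laminations of a point in $G_k^*$ are uniquely
ergodic.

\begin{lemma}\label{bottleneck}
There is $D_k>0$ with the following property. Let $q\in G_k^*$ and
$\gamma=\gamma_q$.
\begin{enumerate}
\item $d(\gamma(0),\gamma(t))\to\infty$ as $|t|\to\infty$.
\item If $a\leq0\leq b$, then the first point of $[\gamma(a),\gamma(b)]$ at
which $w_q$ vanishes is within distance $D_k$ of $\gamma(0)$.
\end{enumerate}
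\end{lemma}

\begin{proof}
Put $I=I(q,G_k)$. Suppose that $n=0$ or $|n|\in I$, and that $x,y$ lie on the
two sides of the $n$-th slab, that is, $w_q(x)=(n-\frac12)\tau$ and
$w_q(y)=(n+\frac12)\tau$. Then \eqref{good}, applied to $\Phi^{n\tau}q$, gives
\begin{equation}\label{slab}
1+d(\gamma(n\tau),x)+d(\gamma(n\tau),y)\leq k\,d(x,y).
\end{equation}
In particular, crossing such a slab takes length at least $1/k$. A path from
$\gamma(0)$ to $\gamma(t)$ crosses all slabs between the levels $0$ and $t$.
As $I$ is infinite, this proves (1).

For (2), let $\Gamma$ be the path obtained from $\gamma$ by replacing
$\gamma[a,b]$ with the segment $[\gamma(a),\gamma(b)]$. Let $x(t)$ be the first
point of $\Gamma$ at which $w_q=t$. These points occur along $\Gamma$ in the
order of $t$, and $x(0)$ is the point named in (2). For $t>0$, the part of
$\Gamma$ between $x(-t)$ and $x(t)$ consists of a geodesic segment and at most
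two subarcs of $\gamma[-t,t]$. The subarcs have total length at most
$2\kappa t$. By the triangle inequality, this part of $\Gamma$ has length at
most $d(x(-t),x(t))+4\kappa t$.

Let $L_n$ be its length for $t=(n+\frac12)\tau$, where $n\geq0$. The sequence
$L_n$ is nondecreasing, and $L_n=O(n)$. If $n\in I$, then \eqref{slab} for the
slabs $n$ and $-n$ yields, for this value of $t$,
\[d(x(-t),\gamma(-n\tau))+d(\gamma(n\tau),x(t))\leq k(L_n-L_{n-1}).\]
Since $d(\gamma(-n\tau),\gamma(n\tau))\leq2\kappa n\tau$, we obtain
$L_n\leq k(L_n-L_{n-1})+8\kappa\tau n$. With $\alpha=1-1/k$ this implies
\[L_{n-1}\leq\alpha L_n+8\kappa\tau n\qquad(n\in I).\]
For $n\notin I$ we use $L_{n-1}\leq L_n$. At least half of each interval
$[1,N]$ of integers belongs to $I$, so iteration gives
\[L_0\leq\alpha^{N/2}L_N+8\kappa\tau\sum_{n\geq1}n\,\alpha^{(n-1)/2}.\]
Letting $N\to\infty$ bounds $L_0$ in terms of $k$. Finally, \eqref{slab} for
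$n=0$ shows that $d(\gamma(0),x(0))\leq(k+1)L_0$.
\end{proof}

As $\overline\T$ is not locally compact, bounded distance does not by itself
yield convergence. We use the following standard observation (for the
${\rm CAT}(0)$ facts involved see \cite[Chapter II.2]{BH99}).

\begin{lemma}\label{parallel}
Let $C$ be a closed convex subset of a complete ${\rm CAT}(0)$-space. Let
$\zeta$ be a line such that $d(\zeta(s),C)$ is bounded along a sequence
$s\to\infty$ and along a sequence $s\to-\infty$. Then the nearest point
projection of $\zeta$ to $C$ is a line, and the two lines bound a flat strip,
possibly of width zero. In particular, if $\zeta$ and $C$ are lines in $\T$,
then they have the same image.
\end{lemma}

\begin{proof}
The function $d(\zeta(s),C)$ is convex, hence equal to a constant $r$. The
geodesic joining the projections of $\zeta(s)$ and $\zeta(s')$, parametrized
affinely on $[s,s']$, lies in $C$. By convexity of the metric it stays within
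distance $r$ of $\zeta$, so it coincides with the projection of $\zeta|[s,s']$.
Thus the projection of $\zeta$ is an affinely parametrized geodesic at distance
$r$ from $\zeta$. It therefore has unit speed, and the flat strip theorem
applies. In $\T$, negative curvature excludes strips of positive width.
\end{proof}

Say that a geodesic $\zeta$ \emph{$D$-follows $\gamma$ at time $t>0$} if there
are parameters $s_-\leq0\leq s_+$ such that
\[d(\zeta(0),\gamma(0))\leq D,\qquad d(\zeta(s_\pm),\gamma(\pm t))\leq D.\]
Then $|s_\pm|$ differs from $d(\gamma(0),\gamma(\pm t))$ by at most $2D$. In the
situation of Lemma \ref{bottleneck}, this forces $s_\pm\to\pm\infty$ as
$t\to\infty$.

\begin{lemma}\label{limit}
Let $q\in G_k^*$, let $D>0$ and let $J\subset(0,\infty)$ be unbounded. Let
$\zeta_n$ be segments or lines in $\T$. Suppose that for each $t\in J$, all but
finitely many $\zeta_n$ $D$-follow $\gamma_q$ at time $t$. Then a subsequence of
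$\zeta_n$ converges locally uniformly to a line in $\T$ which $D$-follows
$\gamma_q$ at all times $t\in J$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_q$ and fix a nonprincipal ultrafilter $\omega$. Let $Y$ be
the ultralimit of the constant sequence $(\overline\T,\gamma(0))$. This is a
complete ${\rm CAT}(0)$-space \cite[II.3.10]{BH99} which contains
$\overline\T$ as a closed convex subset. The domains of the $\zeta_n$ exhaust
$\R$, so their ultralimit is a line $\zeta_\omega$ in $Y$. It $D$-follows
$\gamma$ at all times in $J$. By Lemma \ref{parallel}, its projection to
$\overline\T$ is a line $\zeta$. The projection is $1$-Lipschitz, so $\zeta$
also $D$-follows $\gamma$ at all times in $J$.

We claim that $\zeta$ lies in $\T$. Otherwise, by non-refraction, some simple
closed curve $c$ has length zero along all of $\zeta$. Choose $t_j\in J$ with
$t_j\to\infty$ and put $y_j=\gamma(t_j)$. There are points $x_j\in\T$ with
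$\ell_c(x_j)\leq1$ and $d(x_j,y_j)\leq D+1$. On the other hand,
$\ell_{q^v}(y_j)\leq\kappa$ and $d(\gamma(0),y_j)\to\infty$. Since $c$ and
$q^v$ bind, this contradicts Lemma \ref{angle}.

A small closed ball about $\zeta(0)$ in $\overline\T$ is therefore compact and
contained in $\T$. By compactness it is also a neighborhood of $\zeta(0)$ in
$Y$. It is negatively curved, so the flat strip between $\zeta$ and
$\zeta_\omega$ has width zero. This means that $\lim_\omega\zeta_n(s)=\zeta(s)$
for every $s$. Choose a subsequence which converges at all integers $s$. By
convexity of the metric it converges locally uniformly.
\end{proof}

A line $\zeta$ in $\T$ \emph{shadows} $q$ if $d(\gamma_q(t),\zeta(\R))$ is
bounded along a sequence $t\to\infty$ and along a sequence $t\to-\infty$. This
property depends only on the orbit of $q$.

\begin{proposition}\label{shadow}
Let $q\in Z_k$. Up to translation of the parameter, there is exactly one line in
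$\T$ which shadows $q$ and along which $q^v$ decreases. Along this line $q^h$
increases. Suitably parametrized, it $D_k$-follows $\gamma_q$ at all times in
$\tau I(q,G_k^*)$.
\end{proposition}

\begin{proof}
Put $\gamma=\gamma_q$ and $J=\tau I(q,G_k^*)$. Let $a_n\to-\infty$ and
$b_n\to\infty$. Let $\zeta_n$ be the segment $[\gamma(a_n),\gamma(b_n)]$,
parametrized so that $\zeta_n(0)$ is its first point on the level $w_q=0$. For
$t\in J$ and large $n$, its first points on the levels $-t,0,t$ occur in this
order. Lemma \ref{bottleneck}, applied to $\Phi^{-t}q$, $q$ and $\Phi^tq$, shows
that $\zeta_n$ $D_k$-follows $\gamma$ at time $t$. By Lemma \ref{limit}, a
subsequence converges to a line $\zeta$ which $D_k$-follows $\gamma$ at all
times in $J$. In particular, $\zeta$ shadows $q$.

We have $\ell_{q^v}(\gamma(b_n))\leq\kappa e^{-b_n}$. By convexity,
$\ell_{q^v}$ is uniformly bounded on the positive parts of the $\zeta_n$. Hence
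$q^v$ decreases along $\zeta$. Similarly $q^h$ increases.

Any two lines obtained in this way follow $\gamma$ at the same times, so they
have the same image by Lemma \ref{parallel}. Now let $\zeta'$ be any line which
shadows $q$. We can choose $a_n,b_n$ so that all $\gamma(a_n),\gamma(b_n)$ lie
in a fixed closed metric neighborhood of $\zeta'$. This neighborhood is convex,
so it contains the segments $\zeta_n$ and their limit. By Lemma \ref{parallel},
$\zeta'$ has the same image as $\zeta$. The orientation is determined by the
condition on $q^v$.
\end{proof}

\section{Construction of the conjugacy}\label{sec:conj}

We now prove parts (1) and (2) of Theorem \ref{main}. Define
\[\E=\bigcup_{k\geq2}\ \bigcup_{t\in\R}\Phi^tZ_k.\]
This set is invariant and $\sigma$-compact, and both laminations of each of its
points are uniquely ergodic.

\begin{lemma}\label{full}
Every compact invariant subset of $\Q(S)$ lies in some $Z_k$. For every
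$\mu\in\M_\T$ we have
\[\mu(\Q(S)-Z_k)\leq81\,\mu(\Q(S)-G_k),\qquad
\lim_{k\to\infty}\mu(\Q(S)-{\rm int}\,G_k)=0.\]
In particular $\mu(\E)=1$.
\end{lemma}

\begin{proof}
By Theorem \ref{masur} and Lemma \ref{interior}, the increasing open sets
${\rm int}\,G_k$ cover every compact invariant set. Such a set therefore lies in
some $G_k$, and by invariance it lies in $Z_k$. By Poincar\'e recurrence, the
same open sets cover $\mu$-almost all of $\Q(S)$.

Let $A$ be closed and let $q\in A-A^*$. Then for some $N$ and one choice of
sign, more than $N/4$ of the points $\Phi^{\pm n\tau}q$ $(1\leq n\leq N)$ lie
outside $A$. The maximal ergodic inequality for $\Phi^\tau$ and $\Phi^{-\tau}$
gives
\[\mu(\Q(S)-A^*)\leq(1+4+4)\,\mu(\Q(S)-A).\]
Apply this to $A=G_k$ and to $A=G_k^*$.
\end{proof}

For $q\in\tilde\Q(S)$ define
\[u_q=\tfrac12\log(\ell_{q^h}/\ell_{q^v}),\qquad\text{so that}\quad
u_{\Phi^tq}=u_q-t.\]
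If $q^v$ decreases and $q^h$ increases along a line $\zeta$, then
$u_q\circ\zeta$ has positive derivative and maps $\R$ onto $\R$.

Proposition \ref{shadow} provides such a line $\zeta_q$ for every $q\in\E$. Up
to translation of the parameter, it depends only on the orbit of $q$. We fix the
parameter by $u_q(\zeta_q(0))=0$ and put
\[\Lambda(q)=\zeta_q'(0),\qquad \psi(q,\cdot)=(u_q\circ\zeta_q)^{-1},\qquad
f(q)=1/du_q(\Lambda(q))>0.\]
By uniqueness, $\Lambda$ is $\Mod(S)$-equivariant, and $\psi$ and $f$ are
$\Mod(S)$-invariant. The identity $u_{\Phi^tq}=u_q-t$ gives
\begin{equation}\label{timechange}
\Lambda(\Phi^tq)=\Phi_{WP}^{\psi(q,t)}\Lambda(q),\qquad
\psi(q,t)=\int_0^tf(\Phi^rq)\,dr.
\end{equation}

\begin{theorem}\label{conj}
The map $\Lambda:\E\to\Q_{WP}(S)$ is a measurable conjugacy. Both $\Lambda$ and
$f$ are continuous on each $Z_k$.
\end{theorem}

\begin{proof}
Let $q_n\to q$ in the preimage of $Z_k$ in $\tilde\Q(S)$. It suffices to prove
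convergence along a subsequence. We may therefore assume that the sets
$I(q_n,G_k^*)$ converge pointwise to a set $I$ of positive integers. It contains
at least half of each interval $[1,N]$, so it is infinite.

Let $\zeta_n$ be the line $\zeta_{q_n}$, parametrized as in the last assertion
of Proposition \ref{shadow}. For $t\in\tau I$ and large $n$ it $D_k$-follows
$\gamma_{q_n}$ at time $t$, and hence it $(D_k+1)$-follows $\gamma_q$ at time
$t$. By Lemma \ref{limit}, a subsequence converges to a line $\zeta$ which
shadows $q$. Moreover $q^v$ decreases along $\zeta$, so $\zeta$ is $\zeta_q$ up
to translation. The increasing homeomorphisms $u_{q_n}\circ\zeta_n$ converge to
$u_q\circ\zeta$, and hence their inverses converge locally uniformly. Therefore
$\Lambda(q_n)\to\Lambda(q)$ and $f(q_n)\to f(q)$, and
$\psi(q_n,\cdot)\to\psi(q,\cdot)$ locally uniformly.

By \eqref{timechange}, it follows that $\Lambda$ and $f$ are continuous on each
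of the compact sets $\bigcup_{|t|\leq n}\Phi^tZ_k$. Thus $\Lambda$, $f$ and
$\psi$ are Borel.

By equivariance, injectivity can be checked in $\tilde\Q(S)$. Suppose that
$\Lambda(p)=\Lambda(q)$. Then $\ell_{p^v}+\ell_{q^v}$ is bounded on an infinite
ray, so $p^v$ and $q^v$ do not bind. Being uniquely ergodic, they are
proportional. The same holds for $p^h$ and $q^h$, so $p=\Phi^tq$ for some $t$.
Since $u_p=u_q-t$ and $u_q$ both vanish at $P\Lambda(q)$, we have $t=0$.
\end{proof}

\section{The induced map on invariant measures}\label{sec:measures}

This section proves the remaining assertions of Theorem \ref{main}, except for
the one on the Liouville measure. We use the classical theorem on time changes,
which includes Abramov's formula \cite{Ab59,To66}. The nonergodic case follows
from the ergodic one by ergodic decomposition.

\begin{theorem}\label{abramov}
Let $\Psi^t$ be a Borel flow on a standard Borel space which preserves a
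probability measure $\mu$. Let $f>0$ be an integrable Borel function such that
$\psi(x,t)=\int_0^tf(\Psi^rx)\,dr$ is a homeomorphism of $\R$ for each $x$. Then
the flow defined by $\hat\Psi^{\psi(x,t)}x=\Psi^tx$ preserves $f\mu$. Its entropy
for the normalization of $f\mu$ equals $h(\mu)/\int f\,d\mu$.
\end{theorem}

For $\mu\in\M_\T$ put $\sigma(\mu)=\int f\,d\mu$, where $f$ is the function from
Section \ref{sec:conj}. The next lemma identifies this number with the average
rate at which Teichm\"uller geodesics escape in the Weil-Petersson metric. Write
$\Delta_T(q)=d(\gamma_q(0),\gamma_q(T))$.

\begin{lemma}\label{speed}
For every $\mu\in\M_\T$,
\[0<\sigma(\mu)=\lim_{T\to\infty}\frac1T\int\Delta_T\,d\mu
=\inf_{T>0}\frac1T\int\Delta_T\,d\mu\leq\kappa.\]
In particular, $\sigma$ is upper semicontinuous on $\M_\T$.
\end{lemma}

\begin{proof}
By Birkhoff's theorem for nonnegative functions, $\psi(q,T)/T$ converges almost
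everywhere to a function $\bar f$ with values in $[0,\infty]$ and
$\int\bar f\,d\mu=\sigma(\mu)$. Put $\delta(q)=d(Pq,P\Lambda(q))$. Since
$\zeta_q$ minimizes distance,
\[|\psi(q,T)-\Delta_T(q)|\leq\delta(q)+\delta(\Phi^Tq).\]
By invariance of $\mu$, the right side divided by $T$ tends to zero in measure.
So $\Delta_T/T\to\bar f$ in measure. As $0\leq\Delta_T/T\leq\kappa$, the
integrals converge as well. The limit is an infimum by subadditivity. Each
$\Delta_T$ is bounded and continuous, which gives semicontinuity.
\end{proof}

By \eqref{timechange} and Theorem \ref{abramov}, the conjugacy induces a map
$\Theta:\M_\T\to\M_{WP}$, given by
\[\Theta(\mu)=\Lambda_*(f\mu)/\sigma(\mu).\]

\begin{theorem}\label{theta}
The map $\Theta$ is injective and continuous, and
$h(\mu)/\kappa\leq h(\Theta(\mu))<\infty$ for all $\mu\in\M_\T$.
\end{theorem}

\begin{proof}
The injective Borel map $\Lambda$ is a Borel isomorphism onto its image, and
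$f>0$. So $\Theta(\mu)$ determines $\mu$ up to a constant factor, and $\Theta$
is injective.

Let $\mu_n\to\mu$ in $\M_\T$. Let $\chi:\Q_{WP}(S)\to[0,1]$ be continuous and
put $F=f\cdot(\chi\circ\Lambda)$. By Lemma \ref{full} and weak convergence, the
numbers $\epsilon_k=81\,\mu(\Q(S)-{\rm int}\,G_k)$ tend to zero and satisfy
\[\mu(\Q(S)-Z_k)\leq\epsilon_k,\qquad
\limsup_n\mu_n(\Q(S)-Z_k)\leq\epsilon_k.\]
For $R>0$, the restriction of $\min\{F,R\}$ to the compact set $Z_k$ is
continuous. It thus extends to a continuous function $\Q(S)\to[0,R]$. Testing
the convergence $\mu_n\to\mu$ on this extension gives
\[\liminf_n\int F\,d\mu_n\geq\int\min\{F,R\}\,d\mu-2R\epsilon_k.\]
Letting $k\to\infty$ and then $R\to\infty$, we get
$\liminf_n\int F\,d\mu_n\geq\int F\,d\mu$. Together with
$\limsup_n\sigma(\mu_n)\leq\sigma(\mu)$ this yields
\[\liminf_n\int\chi\,d\Theta(\mu_n)\geq\int\chi\,d\Theta(\mu).\]
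The same inequality holds for $1-\chi$. Hence $\Theta(\mu_n)\to\Theta(\mu)$.

Theorem \ref{abramov} gives $h(\Theta(\mu))=h(\mu)/\sigma(\mu)$, where
$0<\sigma(\mu)\leq\kappa$. It remains to recall why $h(\mu)$ is finite. Sharp
bounds are given in \cite{H11}, but a crude one suffices. The space $\Q(S)$ is a
finite union of invariant orbifolds, namely the components of strata, with all
punctures counted as marked points. On each of them the norm of
\cite[Section 2.2.2]{AGY06}, applied to the orientation double cover, defines a
Finsler metric for which $\Phi^1$ is $e^2$-Lipschitz. Let $N=\dim\Q(S)$. For
fixed $\epsilon>0$, a compact subset of such a component is covered by
$O(e^{2Nn})$ balls of radius $\epsilon e^{-2n}$. So Bowen's entropy of $\Phi^1$
for this metric is at most $2N$. For a homeomorphism of a locally compact metric
space, Bowen's entropy bounds the entropy of every invariant probability measure
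\cite{HK95}. Thus $h(\mu)\leq2N$.
\end{proof}

\begin{proposition}\label{notonto}
There is a measure in $\M_{WP}$ outside the image of $\Theta$.
\end{proposition}

\begin{proof}
Choose simple closed curves $c,c'$ which bind, and let $T_c,T_{c'}$ be the Dehn
twists about them. By Thurston's construction \cite[Theorem 14.1]{FM12}, the
mapping class $\varphi_n=T_{c'}^{-1}T_c^n$ is pseudo-Anosov for $n\geq1$. Its
Teichm\"uller translation length $l_n$ satisfies $2\cosh l_n=2+n\,i(c,c')^2$, so
$l_n\to\infty$. Let $\mu_n\in\M_\T$ be carried by the corresponding closed
orbit.

A point $z\in\overline\T$ at which $c$ has length zero is fixed by $T_c$. Hence
$B=d(z,\varphi_nz)$ does not depend on $n$, and
$d(x,\varphi_n^jx)\leq2d(x,z)+jB$ for all $x\in\T$ and $j\geq1$. Lemma
\ref{speed} now shows that $\sigma(\mu_n)\leq B/l_n$.

Pass to a subsequence with $\sigma(\mu_n)\leq2^{-n}$ and put
$\nu=\sum_{n\geq1}2^{-n}\Theta(\mu_n)$. If $\nu=\Theta(\mu)$, then injectivity
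of $\Lambda$ and positivity of $f$ give
\[\mu=\sigma(\mu)\sum_{n\geq1}\frac{2^{-n}}{\sigma(\mu_n)}\,\mu_n.\]
This measure is infinite, which is a contradiction.
\end{proof}

\section{The Liouville measure}\label{sec:liouville}

To finish the proof of Theorem \ref{main} we reverse the construction of
$\Lambda$. For $v\in\tilde\Q_{WP}(S)$ let $\xi_v$ be the maximal geodesic with
initial vector $v$. Let $\mathcal R$ be the set of all $v$ such that $\xi_v$ is
a line and the image of $v$ in $\Q_{WP}(S)$ is recurrent in both time
directions. Recurrence means that $\varphi_j\xi_v'(s_j)\to v$ for some
$\varphi_j\in\Mod(S)$ and some $s_j\to\infty$, and likewise for some
$s_j\to-\infty$. The set $\mathcal R$ is Borel and invariant, and it has full
mass for every measure in $\M_{WP}$.

\begin{lemma}\label{disjoint}
Let $v\in\mathcal R$. If $\lambda$ decreases along $\xi_v$ and
$i(\lambda,\eta)=0$, then $\eta$ decreases along $\xi_v$.
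\end{lemma}

\begin{proof}
Write $\xi=\xi_v$. The sum $\lambda+\eta$ is a measured lamination. By
\eqref{ext1} and \eqref{ext2}, there are points $y_n$ on a Teichm\"uller ray with
$\ell_\lambda(y_n)+\ell_\eta(y_n)\to0$. Let $\theta_n(s)$ be the angle between
$\xi'(s)$ and the segment $[\xi(s),y_n]$. If $\theta_n(0)\to0$ along a
subsequence, then the segments $[\xi(0),y_n]$ converge to $\xi[0,\infty)$ along
this subsequence. In that case $\ell_\eta$ is bounded on this ray by convexity,
and we are done. So assume that $\theta_n(0)\geq\theta\in(0,\pi)$ for all large
$n$. We derive a contradiction.

The function $r_n(s)=d(\xi(s),y_n)$ is convex and $r_n'=-\cos\theta_n$, so
$\theta_n$ is nondecreasing. Choose $\varphi_j$ and $s_j>0$ with
$s_{j+1}>s_j+1$ and $\varphi_j\xi'(s_j)\to v$. The arcs
$\varphi_j\xi[s_j,s_j+1]$ lie in a compact set. Hence there is $\delta>0$ such
that the $\delta$-neighborhood of each arc $\xi[s_j,s_j+1]$ is relatively
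compact in $\T$ and has curvature at most $-\delta$. In the second variation
formula for $r_n$, keep only the contribution of the subsegment of length
$\delta$ next to $\xi$. This gives a number $\delta'>0$, independent of $j$,
such that
\[r_n''\geq\delta'\sin^2\theta_n\quad\text{on }[s_j,s_j+1]\]
for all $n$ large in terms of $j$. If $\theta_n(s_j)\leq\pi-\epsilon$ for
arbitrarily large $n$, then for such $n$
\[2\geq r_n'(s_j)-r_n'(0)\geq(j-1)\,\delta'\min\{\sin^2\theta,\sin^2\epsilon\}.\]
This bounds $j$ in terms of $\epsilon$. Thus $\liminf_n\theta_n(s_j)\to\pi$ as
$j\to\infty$.

Let $v_j$ be the unit vector at $\xi(s_j)$ pointing to $y_{n(j)}$. For $n(j)$
large enough we have $\varphi_jv_j\to-v$ and
$\ell_\lambda(y_{n(j)})<\ell_\lambda(\xi(s_j))$. By convexity,
$d\ell_\lambda(v_j)\leq0$. After rescaling and passing to a subsequence,
$\varphi_j\lambda$ converges to some $\lambda'\in\ML$, and
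$d\ell_{\lambda'}(-v)\leq0$. But the lines $\varphi_j\xi(s_j+\cdot)$ converge to
$\xi$, so $\lambda'$ decreases along $\xi$ and $d\ell_{\lambda'}(v)<0$. This is
the desired contradiction.
\end{proof}

\begin{proposition}\label{inverse}
For $v\in\mathcal R$ there is a unique $q=\Xi(v)\in\tilde\Q(S)$ such that $q^v$
decreases along $\xi_v$, $q^h$ increases along $\xi_v$, and $u_q(Pv)=0$. The line
$\xi_v$ shadows $q$. The map $\Xi$ is continuous and $\Mod(S)$-equivariant.
\end{proposition}

\begin{proof}
Let $\mathcal L^\pm(v)$ be the set of laminations of length one at $Pv$ which
decrease along $\xi_{\pm v}$. These sets are nonempty. Indeed, rescale a
shortest curve on $\xi_v(\pm n)$ to have length one at $Pv$. By convexity its
length is bounded, independently of $n$, between $Pv$ and $\xi_v(\pm n)$. Any
limit of these laminations lies in $\mathcal L^\pm(v)$.

Let $\lambda^\pm\in\mathcal L^\pm(v)$. By Lemma \ref{disjoint}, a lamination
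with zero intersection number with both would decrease and increase along
$\xi_v$. So $\lambda^+,\lambda^-$ bind. Dividing them by
$\sqrt{i(\lambda^+,\lambda^-)}$ gives the laminations of a differential $q$ with
the three required properties. Every such differential arises in this way.

This construction has the following compactness property. If $v_j\to v$ in
$\mathcal R$ and $\lambda_j^\pm\in\mathcal L^\pm(v_j)$, then along a subsequence
the $\lambda_j^\pm$ converge to elements of $\mathcal L^\pm(v)$. Hence the
corresponding differentials converge.

Put $t(s)=u_q(\xi_v(s))$. Then $\Phi^{t(s)}q$ has the three properties for the
vector $\xi_v'(s)$. Apply the compactness property to
$v_j=\varphi_j\xi_v'(s_j)\to v$, where $s_j\to\infty$ or $s_j\to-\infty$. We find
that $\varphi_j\Phi^{t(s_j)}q$ has a convergent subsequence. Since
$t(s)\to\pm\infty$ as $s\to\pm\infty$, the line $\xi_v$ shadows $q$, and
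$\lambda^\pm$ are uniquely ergodic by Theorem \ref{masur}.

Two elements of $\mathcal L^+(v)$ are bounded on a common ray, so they do not
bind. By unique ergodicity they are equal, and the same holds for
$\mathcal L^-(v)$. This proves uniqueness and hence equivariance. Continuity now
follows from the compactness property.
\end{proof}

For $v\in\mathcal R$ put $\beta(v)=du_{\Xi(v)}(v)>0$. The above proof shows that
\begin{equation}\label{reverse}
\Xi(\Phi^s_{WP}v)=\Phi^{t(s)}\Xi(v),\qquad t(s)=\int_0^s\beta(\Phi^r_{WP}v)\,dr.
\end{equation}

\begin{proposition}\label{liouville}
A measure $\nu\in\M_{WP}$ with $\int\beta\,d\nu<\infty$ lies in the image of
$\Theta$. The Liouville measure satisfies this condition.
\end{proposition}

\begin{proof}
By \eqref{reverse} and Theorem \ref{abramov}, the measure
$\mu=\Xi_*(\beta\nu)/\int\beta\,d\nu$ belongs to $\M_\T$. By Lemma \ref{full},
$\Xi(v)\in\E$ for $\nu$-almost every $v$. For such $v$, Proposition
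\ref{inverse} and the uniqueness in Proposition \ref{shadow} give
$\Lambda(\Xi(v))=v$, and hence $f(\Xi(v))\beta(v)=1$. Thus $\Lambda_*(f\mu)$ is a
multiple of $\nu$, that is, $\Theta(\mu)=\nu$.

By Wolpert's inequality \cite{W79}, each function $\log\ell_\lambda$ is
$2$-Lipschitz for $d_\T$. So $\beta(v)$ is at most twice the Teichm\"uller norm
of $v$. This norm is bounded by the supremum norm of the harmonic Beltrami
differential representing $v$. For a Weil-Petersson unit vector, the supremum
norm is at most $C\,\sys(Pv)^{-1/2}$, where $\sys$ is the systole and $C$ depends
only on $S$ \cite[Section 3]{BW21}. It therefore suffices to show that
$\sys^{-1/2}$ is integrable for the Weil-Petersson volume on moduli space.

By Bers' theorem \cite{Bu92}, moduli space is covered by finitely many regions
of the form $\{0<\ell_i\leq B,\ 0\leq t_i\leq\ell_i\}$ in Fenchel-Nielsen
coordinates. On each of them the collar lemma gives
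$\sys^{-1/2}\leq C'+\sum_i\ell_i^{-1/2}$ for a constant $C'$. The volume form is
a constant multiple of $\prod_id\ell_i\,dt_i$ \cite{W85}, so the integral is
finite.
\end{proof}

Parts (1) and (2) of Theorem \ref{main} are Lemma \ref{full} and Theorem
\ref{conj}. Parts (3) and (5) are Theorem \ref{theta}, and part (4) consists of
Propositions \ref{notonto} and \ref{liouville}. This completes the proof.

\end{document}
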